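\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A Short Proof of the Density Theorem]{A Short Proof of the Density
Theorem in Reproducing Kernel Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 46E22, 94A20}
\keywords{Reproducing kernel Hilbert space, Beurling density, sampling,
interpolation}

\begin{abstract}
We give a short proof of the necessary density conditions of F\"uhr,
Gr\"ochenig, Haimi, Klotz, and Romero for sampling and interpolation in
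reproducing kernel Hilbert spaces. A dimension count compares the number of
points in a ball with the trace of the kernel over a ball of slightly different
radius. Points near the boundary never have to be counted, so no separation,
doubling, or packing argument is needed. The proof also shows that the bounds on
the diagonal of the kernel and the uniform lower bound on the volume of balls
are superfluous, and that each half of the theorem requires only one of the two
localization axioms.
\end{abstract}

\maketitle

\section{Introduction}

Why must a set of sampling be dense and a set of interpolation be sparse? In a
space of finite dimension the reason is a dimension count. For bandlimited
functions the corresponding statement is Landau's theorem~\cite{La}. F\"uhr,
Gr\"ochenig, Haimi, Klotz, and Romero~\cite{FGHKR} extended it to reproducing
kernel Hilbert spaces on metric measure spaces, where the critical density is
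the average of the kernel along its diagonal. The following special case,
\cite[Theorem~1.1]{FGHKR}, shows the shape of their result.

\begin{tm}\label{tmintro}
Let $(X,d,\mu)$ be a metric measure space whose balls have finite measure and
satisfy $\mu(B_{r+1}(x))/\mu(B_r(x))\to1$ uniformly in $x$ as $r\to\infty$. Let
$\cH\subseteq L^2(X,\mu)$ have a reproducing kernel $k$ with $\inf_x k(x,x)>0$.
Suppose that $|k(x,y)|\le M(1+d(x,y))^{-\sigma}$ for some $M,\sigma>0$, and that
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\sup_{x\in X}\int_{X\setminus B_R(x)}
(1+d(x,y))^{-2\sigma}\,d\mu(y)=0 .
\end{equation}
\begin{itemize}
\item[(i)] Every set of sampling $\Lambda$ for $\cH$ satisfies
\[
\liminf_{r\to\infty}\inf_{x}\frac{\#(\Lambda\cap B_r(x))}{\mu(B_r(x))}\ge
\liminf_{r\to\infty}\inf_{x}\frac{\int_{B_r(x)}k(y,y)\,d\mu(y)}{\mu(B_r(x))}.
\]
\item[(ii)] Every set of interpolation $\Lambda$ for $\cH$ satisfies
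\[
\limsup_{r\to\infty}\sup_{x}\frac{\#(\Lambda\cap B_r(x))}{\mu(B_r(x))}\le
\limsup_{r\to\infty}\sup_{x}\frac{\int_{B_r(x)}k(y,y)\,d\mu(y)}{\mu(B_r(x))}.
\]
\end{itemize}
\end{tm}

The general result, \cite[Theorem~2.2]{FGHKR}, replaces the pointwise decay by
two weak localization axioms. Our purpose is to give a short and self-contained
proof of that theorem. Three lines of earlier work are relevant.

\begin{enumerate}
\item The proof in~\cite{FGHKR} follows \cite{KL96,NO12}. It pairs the kernels
at the points of $\Lambda$ with a dual system and integrates over a ball. The
points in a shell around the boundary produce an error term. To control it, one
shows that $\mu$ is locally doubling, that $\Lambda$ is relatively separated,
and, by a packing argument, that shells contain few points
\cite[Lemmas~3.2, 3.7, 3.4]{FGHKR}. Mitkovski and Ramirez~\cite{MR} rederive the
theorem from an identity for continuous frames, and they refer to~\cite{FGHKR}
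for the shell estimate. The frame measure formula of Bownik and van
Velthoven~\cite{BvV} is proved on the same model.

\item Ramanathan and Steger~\cite{RS95} compare the dimensions of two subspaces
attached to concentric sets of different size; see also \cite{BCHL,Gr08}. In its
usual form this method needs a discrete reference system of known density, and
for this reason it was set aside in~\cite{FGHKR}. For a related density theorem
on amenable groups see~\cite{EvV}.

\item Ahn, Clark, Nitzan, and Sullivan~\cite{ACNS} treat Gabor systems by
writing the dimension of a subspace as an integral over the time-frequency
plane. Papageorgiou and van Velthoven~\cite{PvV} extend this to coherent systems
on amenable groups. They estimate the resulting error by means of relative
separation, a local maximal function, and a decomposition into boundary layers.
These two papers are the closest to ours, but they do not cover general kernels.
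\end{enumerate}

We combine the subspaces and the dimension formula of the third approach with
the two radii of the second. Neither ingredient is new, and for interpolation a
related shortcut appears in \cite[Remark~4.3]{FGHKR}. Our observation is that
together they leave no boundary term in either half of the theorem: the only
errors are the very tails that the axioms declare to be small. Thus the
geometric lemmas of~\cite{FGHKR} on doubling, separation, and shells disappear,
as do its pointwise estimates for dual frames and the error analysis
of~\cite{PvV}. Several hypotheses disappear with them.

Section~2 states the general theorem, Section~3 contains three elementary
lemmas, and Section~4 gives the proof. Section~5 illustrates the role of the
hypotheses by two examples.

\section{The Density Theorem}

\subsection{Assumptions}\label{sec:ass}

Throughout, $(X,d)$ is a metric space and $\mu$ is a measure on $X$. The balls
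$B_r(x)=\{y:d(x,y)<r\}$ are measurable and of finite measure, and all balls of
sufficiently large radius have positive measure. The space
$\cH\subseteq L^2(X,\mu)$ is a Hilbert space of functions on $X$ with
reproducing kernel $k$. With $k_x(y)=k(y,x)$ we have
\[
f(x)=\langle f,k_x\rangle,\qquad \|k_x\|^2=k(x,x),\qquad |k(x,y)|=|k(y,x)| .
\]
As in~\cite{FGHKR}, the diagonal $y\mapsto k(y,y)$ is understood to be
measurable. We use the following axioms from~\cite{FGHKR}.

\smallskip
\noindent(A) \textbf{The measure.} \emph{Weak annular decay} (WAD):
\[
\lim_{r\to\infty}\sup_{x\in X}\frac{\mu(B_{r+1}(x))}{\mu(B_r(x))}=1 .
\]

\noindent(B) \textbf{The kernel.} \emph{Weak localization} (WL):
\[
\lim_{R\to\infty}\sup_{x\in X}\int_{X\setminus B_R(x)}|k(x,y)|^2\,d\mu(y)=0 .
\]
\emph{Homogeneous approximation property} (HAP): whenever $\Lambda\subseteq X$
satisfies a Bessel inequality
$\sum_{\lambda\in\Lambda}|f(\lambda)|^2\le B\|f\|^2$ for all $f\in\cH$,
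\[
\lim_{R\to\infty}\sup_{x\in X}\sum_{\lambda\in\Lambda\setminus B_R(x)}
|k(x,\lambda)|^2=0 .
\]

\subsection{Sets, densities and traces}

A set $\Lambda\subseteq X$ is a \emph{set of sampling} if, for some $A,B>0$,
\begin{equation}\label{eq:samp}
A\|f\|^2\le\sum_{\lambda\in\Lambda}|f(\lambda)|^2\le B\|f\|^2,\qquad f\in\cH .
\end{equation}
It is a \emph{set of interpolation} if every $a\in\ell^2(\Lambda)$ equals
$f|_\Lambda$ for some $f\in\cH$. This holds in particular when
$\{k_\lambda:\lambda\in\Lambda\}$ is a Riesz sequence: let $f$ represent the
bounded functional
$\sum c_\lambda k_\lambda\mapsto\sum c_\lambda\overline{a_\lambda}$.

\begin{definition}
The lower and upper densities of a measure $\alpha$ on $X$, with values in
$[0,\infty]$, are
\[
D^-(\alpha)=\liminf_{r\to\infty}\inf_{x\in X}
\frac{\alpha(B_r(x))}{\mu(B_r(x))},\qquad
D^+(\alpha)=\limsup_{r\to\infty}\sup_{x\in X}
\frac{\alpha(B_r(x))}{\mu(B_r(x))}.
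\]
The \emph{Beurling densities} $D^\pm(\Lambda)$ are the densities of the counting
measure of $\Lambda$. The \emph{traces} of the kernel are
$\tr^\pm(k)=D^\pm(\nu)$, where
\[
\nu(E)=\int_E k(y,y)\,d\mu(y).
\]
\end{definition}

\subsection{Main result}

\begin{tm}\label{main}
Assume {\rm(WAD)}.
\begin{itemize}
\item[(i)] If {\rm(HAP)} holds and $\Lambda$ is a set of sampling, then
\[
D^-(\Lambda)\ge\tr^-(k)\quad\text{and}\quad D^+(\Lambda)\ge\tr^+(k).
\]
\item[(ii)] If {\rm(WL)} holds and $\Lambda$ is a set of interpolation, then
\[
D^-(\Lambda)\le\tr^-(k)\quad\text{and}\quad D^+(\Lambda)\le\tr^+(k).
\]
\end{itemize}
\end{tm}

This contains \cite[Theorem~2.2]{FGHKR}, which asserts the same four
inequalities under (WAD), (WL), (HAP), the joint measurability of $d$, and two
further axioms:
\begin{itemize}
\item[(NDB)] $\inf_x\mu(B_r(x))>0$ for some $r>0$;
\item[(D)] $0<C_1\le k(x,x)\le C_2<\infty$ for all $x\in X$.
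\end{itemize}
That (ii) does not require (HAP) was already noted in \cite[Remark~4.3]{FGHKR}.

\section{Preliminary Lemmas}

\subsection{Metric and measure}

Axiom (WAD) is used only to show that densities do not notice a fixed change of
the radius.

\begin{lemma}\label{lem:shift}
Assume {\rm(WAD)}. Let $\alpha,\beta$ be measures on $X$, $R\in\bN$, and
$\epsilon\ge0$. If
\[
\alpha(B_r(x))\le\beta(B_{r+R}(x))+\epsilon\,\mu(B_r(x))
\qquad\text{for all }x\in X,\ r>0,
\]
then $D^-(\alpha)\le D^-(\beta)+\epsilon$ and
$D^+(\alpha)\le D^+(\beta)+\epsilon$.
\end{lemma}

\begin{proof}
Applying (WAD) $R$ times, we see that
$q(r)=\sup_x\mu(B_{r+R}(x))/\mu(B_r(x))$ tends to $1$. For large $r$ the
hypothesis gives
\[
\frac{\alpha(B_r(x))}{\mu(B_r(x))}\le
q(r)\,\frac{\beta(B_{r+R}(x))}{\mu(B_{r+R}(x))}+\epsilon .
\]
Now apply $\liminf_r\inf_x$ or $\limsup_r\sup_x$ to both sides.
\end{proof}

\subsection{The reproducing kernel}

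The next two lemmas use none of the axioms. For coherent systems they can be
found in \cite[Section~3]{PvV}, which follows~\cite{ACNS}. We write $P_V$ for
the orthogonal projection onto $V$.

\begin{lemma}\label{lem:dim}
If $V\subseteq\cH$ is a subspace of finite dimension, then
\[
\int_X\|P_Vk_y\|^2\,d\mu(y)=\dim V .
\]
\end{lemma}

\begin{proof}
For an orthonormal basis $(e_j)$ of $V$ we have
$\|P_Vk_y\|^2=\sum_j|e_j(y)|^2$, and each term has integral $1$.
\end{proof}

\begin{lemma}\label{lem:sub}
In each of the following cases there is a constant $C$ such that every finite
set $F\subseteq\Lambda$ admits a subspace $V\subseteq\cH$ with the stated
properties.
\begin{itemize}
\item[(i)] If $\Lambda$ is a set of sampling, then $\dim V\le\#F$ and
\[
\|f-P_Vf\|^2\le C\sum_{\lambda\in\Lambda\setminus F}|f(\lambda)|^2,
\qquad f\in\cH .
\]
\item[(ii)] If $\Lambda$ is a set of interpolation, then $\dim V=\#F$ and
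\[
\|P_Vf\|^2\le C\sum_{\lambda\in F}|f(\lambda)|^2,\qquad f\in\cH .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $G\subseteq\Lambda$, let $f_G$ be the sequence on $\Lambda$ that equals $f$
on $G$ and $0$ elsewhere. In both cases $C=\|L\|^2$ for an operator
$L:\ell^2(\Lambda)\to\cH$.

(i) By \eqref{eq:samp}, the map $f\mapsto f_\Lambda$ has a bounded left inverse
$L$ (invert it on its closed range and put $L=0$ on the orthogonal complement).
Let $V=L(\ell^2(F))$. Then $\dim V\le\#F$ and
\[
\|f-P_Vf\|\le\|f-Lf_F\|=\|Lf_{\Lambda\setminus F}\| .
\]

(ii) Let $La$ be the unique interpolant of $a$ that is orthogonal to all
functions in $\cH$ vanishing on $\Lambda$. The map $L$ is linear with closed
graph, hence bounded. Let $V=\{h\in\cH:h|_F=0\}^\perp$. Restriction to $F$ maps
$V$ bijectively onto $\ell^2(F)$, so $\dim V=\#F$. Since $f-Lf_F$ vanishes on
$F$,
\[
\|P_Vf\|=\|P_VLf_F\|\le\|Lf_F\| .\qedhere
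\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}
Let $C$ be the constant of Lemma~\ref{lem:sub} and let $0<\epsilon<1$. We write
$B_r$ for $B_r(x)$. The radius $R$ chosen below does not depend on $x$ or $r$.

\smallskip
\textbf{Step 1: Sampling.} By (HAP) there is $R\in\bN$ such that
\[
C\sum_{\lambda\in\Lambda\setminus B_R(y)}|k_y(\lambda)|^2\le\epsilon
\qquad\text{for all }y\in X .
\]
We claim that
\begin{equation}\label{eq:S}
\nu(B_r)\le\#(\Lambda\cap B_{r+R})+\epsilon\,\mu(B_r).
\end{equation}
We may assume that $F=\Lambda\cap B_{r+R}$ is finite. Take $V$ from
Lemma~\ref{lem:sub}(i). For $y\in B_r$ we have
$\Lambda\setminus F\subseteq\Lambda\setminus B_R(y)$, and therefore
\[
k(y,y)=\|P_Vk_y\|^2+\|k_y-P_Vk_y\|^2\le\|P_Vk_y\|^2+\epsilon .
\]
Integration over $B_r$ and Lemma~\ref{lem:dim} give \eqref{eq:S}. By
Lemma~\ref{lem:shift}, $\tr^\pm(k)\le D^\pm(\Lambda)+\epsilon$. Letting
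$\epsilon\to0$ proves (i).

\smallskip
\textbf{Step 2: Interpolation.} By (WL) there is $R\in\bN$ such that
\[
C\int_{X\setminus B_R(\lambda)}|k_y(\lambda)|^2\,d\mu(y)\le\epsilon
\qquad\text{for all }\lambda\in\Lambda .
\]
Let $F\subseteq\Lambda\cap B_r$ be finite and take $V$ from
Lemma~\ref{lem:sub}(ii). We bound $\|P_Vk_y\|^2$ by $k(y,y)$ inside $B_{r+R}$
and by that lemma outside. Since $B_R(\lambda)\subseteq B_{r+R}$ for
$\lambda\in F$, Lemma~\ref{lem:dim} yields
\begin{align*}
\#F=\int_X\|P_Vk_y\|^2\,d\mu(y)
&\le\nu(B_{r+R})+C\sum_{\lambda\in F}\int_{X\setminus B_{r+R}}
|k_y(\lambda)|^2\,d\mu(y)\\
&\le\nu(B_{r+R})+\epsilon\,\#F .
\end{align*}
As $F$ was arbitrary,
\begin{equation}\label{eq:I}
(1-\epsilon)\,\#(\Lambda\cap B_r)\le\nu(B_{r+R}).
\end{equation}
By Lemma~\ref{lem:shift}, $(1-\epsilon)D^\pm(\Lambda)\le\tr^\pm(k)$. Letting
$\epsilon\to0$ proves (ii).
\end{proof}

The same two inequalities give the dimension-free form of the theorem,
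\cite[Corollary~4.1]{FGHKR}.

\begin{cor}
Assume in addition {\rm(D)}. Then, in cases {\rm(i)} and {\rm(ii)} of
Theorem~\ref{main} respectively,
\[
\liminf_{r\to\infty}\inf_{x\in X}\frac{\#(\Lambda\cap B_r(x))}{\nu(B_r(x))}\ge1,
\qquad
\limsup_{r\to\infty}\sup_{x\in X}\frac{\#(\Lambda\cap B_r(x))}{\nu(B_r(x))}\le1 .
\]
\end{cor}

\begin{proof}
Since $C_1\mu\le\nu\le C_2\mu$, we have
\[
\frac{\nu(B_{r+1}\setminus B_r)}{\nu(B_r)}\le
\frac{C_2}{C_1}\,\frac{\mu(B_{r+1}\setminus B_r)}{\mu(B_r)},
\]
so $\nu$ satisfies (WAD). The last term in \eqref{eq:S} is at most
$\epsilon\,\nu(B_r)/C_1$. Apply Lemma~\ref{lem:shift}, with $\nu$ in place of
$\mu$, to \eqref{eq:S} and \eqref{eq:I}, and let $\epsilon\to0$.
\end{proof}

\begin{rem}
The proofs of \eqref{eq:S} and \eqref{eq:I} do not use (WAD). These inequalities
therefore hold at every radius, even in spaces of exponential growth.
\end{rem}

\subsection{Off-diagonal decay}

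In~\cite{FGHKR}, separation and doubling are used a second time to deduce (HAP)
from pointwise decay. They can be avoided here too, by averaging against the
kernel itself.

\begin{proof}[Proof of Theorem~\ref{tmintro}]
Put $w(x,y)=(1+d(x,y))^{-2\sigma}$, so that $|k|^2\le M^2w$. Then
\eqref{eq:tail} gives (WL), and by Theorem~\ref{main} it suffices to verify
(HAP). Let $\Lambda$ satisfy a Bessel inequality with constant $B$, and let
$c=\frac12\inf_xk(x,x)$. Since
$\int_X|k(\lambda,y)|^2\,d\mu(y)=k(\lambda,\lambda)\ge2c$, axiom (WL) provides
$\rho>0$ with
\[
\int_{B_\rho(\lambda)}|k(\lambda,y)|^2\,d\mu(y)\ge c
\qquad\text{for all }\lambda\in\Lambda .
\]
Let $R>\rho$ and $\lambda\in\Lambda\setminus B_R(x)$. Every
$y\in B_\rho(\lambda)$ lies outside $B_{R-\rho}(x)$ and satisfies
$w(x,\lambda)\le(1+\rho)^{2\sigma}w(x,y)$. Hence
\[
c\,|k(x,\lambda)|^2\le M^2(1+\rho)^{2\sigma}\int_{X\setminus B_{R-\rho}(x)}
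w(x,y)\,|k(\lambda,y)|^2\,d\mu(y).
\]
We sum over $\lambda$ and use
$\sum_\lambda|k(\lambda,y)|^2\le B\|k_y\|^2\le BM$ to obtain
\[
\sum_{\lambda\in\Lambda\setminus B_R(x)}|k(x,\lambda)|^2\le
\frac{BM^3(1+\rho)^{2\sigma}}{c}\int_{X\setminus B_{R-\rho}(x)}w(x,y)\,d\mu(y).
\]
By \eqref{eq:tail}, this is (HAP).
\end{proof}

\section{Examples}

For applications to bandlimited functions, coherent frames, and Fock spaces we
refer to \cite[Section~5]{FGHKR}. The two examples below only concern the
hypotheses of Theorem~\ref{main}.

\subsection{Kernels without Axiom (D)}

Let $\varphi\in L^2(\bR^n)$ be an everywhere defined function with compact
support and orthonormal integer translates. The space $\cH$ of all sums
$\sum_jc_j\varphi(\cdot-j)$ with $c\in\ell^2(\bZ^n)$ has the kernel
\[
k(x,y)=\sum_{j\in\bZ^n}\varphi(x-j)\overline{\varphi(y-j)} .
\]
It vanishes for large $|x-y|$, so (WL) and (HAP) hold. Its diagonal is periodic
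with mean $1$, so Theorem~\ref{main} applies with $\tr^\pm(k)=1$. The diagonal
may have zeros and may be unbounded, so both bounds in (D) can fail.

\subsection{More on Axiom (HAP)}

One cannot omit (HAP) from Theorem~\ref{main}(i), even if all other axioms
of~\cite{FGHKR} are kept. Let $\Lambda=\{3j\pm\frac12:j\in\bZ\}$ and
$X=\bZ\cup\Lambda$, with the Euclidean distance and $\mu(E)=\#(E\cap\bZ)$. Then
(WAD) and (NDB) hold. Enumerate $\bZ\setminus3\bZ$ as $n_1,n_2,\dots$, and
partition $\bZ$ into sets $I_1,I_2,\dots$ with $\#I_m=m$. Let $\cH$ consist of
all $f\in\ell^2(\bZ)$, extended to $X$ by
\[
f(3j\pm\tfrac12)=\frac1{\sqrt2}\Big(f(3j)\pm\frac{f(n_m)}{\sqrt m}\Big),
\qquad j\in I_m .
\]
The parallelogram law gives $\sum_{\lambda\in\Lambda}|f(\lambda)|^2=\|f\|^2$, so
$\Lambda$ is a set of sampling.

As functions on $\bZ$, the kernels are $k_n=\delta_n$ for $n\in\bZ$ and
\[
k_\lambda=2^{-1/2}(\delta_{3j}\pm m^{-1/2}\delta_{n_m})
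\qquad\text{for }\lambda=3j\pm\tfrac12,\ j\in I_m .
\]
Thus $\frac12\le k(x,x)\le1$, which is (D). For $R\ge1$, the integral of
$|k_\lambda|^2$ outside $B_R(\lambda)$ is at most $1/(2m)$, and it vanishes once
$R>|\lambda-n_m|$. Given $\epsilon>0$, only finitely many $\lambda$ have
$1/(2m)>\epsilon$, so (WL) holds. Nevertheless,
\[
D^\pm(\Lambda)=\tfrac23<1=\tr^\pm(k).
\]

\end{document}
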